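\documentclass[11pt, twoside, leqno]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathscr S}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{\bf\Large Two-Weight Inequalities with Matrix Weights:
Testing Characterizations of Maximal Operators, Potentials, and Carleson Embeddings
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 42B25; Secondary 42B35, 47A56, 46E35.\endgraf
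{\it Key words and phrases.} matrix weight, two-weight inequality, testing condition,
Christ--Goldberg maximal operator, Carleson embedding.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $p,q\in(1,\infty)$ and let $U$ and $V$ be $m\times m$ matrix weights on $\mathbb R^n$,
subject only to local integrability. We characterize the two-weight $L^p\to L^q$ boundedness
of the Christ--Goldberg maximal operator, of its fractional versions, and of the positive
potential operators associated with $\|U(x)V(y)\|$, including the convex body sparse operators.
For $p\le q$, it is enough to test on the functions $|Ve|^{p'-1}\one_Q$, where $e$ is a
constant vector and $Q$ a cube, and, for potentials, on their dual counterparts.
Thus Sawyer's two-weight theorems hold for matrix weights.
We also determine for which $p$ the matrix Carleson embedding theorem of Culiuc and Treil
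holds in $L^p$. It holds for every $p\in[2,\infty)$, with targets that include matrix-weighted
Besov-type and Triebel--Lizorkin-type sequence spaces, and it fails for every $p\in(1,2)$,
already when $m=2$. The main tool is a construction of principal cubes for arbitrary matrix weights.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

In 1982, Sawyer \cite{s82} proved that the Hardy--Littlewood maximal operator is bounded
between two weighted Lebesgue spaces if and only if it is bounded on one explicit function
for each cube. He later obtained the analogous theorem for fractional integrals \cite{s88},
where the adjoint must be tested as well. Dyadic versions are due to Nazarov, Treil and Volberg
\cite{ntv} and to Lacey, Sawyer and Uriarte-Tuero \cite{lsu}. H\"anninen, Hyt\"onen and Li
\cite{hhl} treated the ranges $p\le q$ and $p>q$ together by means of sequential testing.
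These theorems and the Carleson embedding theorem require no regularity of the weights.

For matrix weights, the theory has been built mainly on the $A_p$ condition of Treil and Volberg
\cite{tv}, Nazarov and Treil \cite{nt}, and Volberg \cite{v}. Christ and Goldberg \cite{cg,g}
found the appropriate maximal operator, and Nazarov, Petermichl, Treil and Volberg \cite{nptv}
dominated singular integrals by convex body sparse operators. Sharp one-weight bounds are now
available for several of these operators; see \cite{dptv,jqwx,cl,yyz}.
Matrix-weighted Besov and Triebel--Lizorkin spaces were developed by Roudenko \cite{r} and by
Frazier and Roudenko \cite{fr}. Bu, Hyt\"onen, Yang and Yuan \cite{bhyy} extended them to the
four-parameter scale $\dot A^{s,\tau}_{p,q}(W)$ and introduced the $A_p$-dimension, which
compares the reducing operators of $W$ on different cubes. Their article is our starting point.
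Its estimates rely on doubling and reverse H\"older properties of $A_p$ weights.
We ask what the exact conditions for the basic maximal and embedding inequalities are when
these properties are absent.

Much less is known in that generality. Cruz-Uribe, Isralowitz and Moen \cite{cim} gave
sufficient bump conditions for maximal, fractional, and sparse operators with two matrix weights.
Isralowitz, Kwon and Pott \cite{ikp} proved a Carleson embedding theorem in $L^p$ for $A_p$ weights.
For arbitrary weights and $p=2$, Culiuc and Treil \cite{ct} proved that testing characterizes
the Carleson embedding for ordinary averages. Their theorem has been applied to well localized
operators \cite{bctw} and to a weighted maximal function \cite{ppr}.
Nazarov, Petermichl, \v Skreb and Treil \cite{npst} showed that the condition of Culiuc and Treil
does not control convex body averages, which are the ones that occur in the Christ--Goldberg operator.
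We know of no earlier two-weight characterization for that operator, even for $p=2$,
and of no extension of the theorem of Culiuc and Treil to $p\ne2$ for arbitrary weights.

In this article we settle both questions. Let
$$
\mathcal Mf(x):=\sup_{Q\ni x}\frac1{|Q|}\int_Q\|U(x)V(y)\|\,|f(y)|\,dy .
$$
The choice $U=W^{1/p}$ and $V=W^{-1/p}$ gives the Christ--Goldberg operator in its scalar form.
We prove that, for every $p\in(1,\infty)$ and all matrix weights $U$ and $V$,
the operator $\mathcal M$ is bounded on $L^p$ if and only if
\begin{equation}\label{intro1}
\int_Q\left[\mathcal M\left(|Ve|^{p'-1}\one_Q\right)\right]^p\lesssim\int_Q|Ve|^{p'}
\quad\text{for all cubes }Q\text{ and all }e\in\mathbb C^m.
\end{equation}
For $m=1$, this is Sawyer's condition. We obtain corresponding theorems for fractional maximal
operators, positive fractional integrals, and convex body sparse operators, for all exponents
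$p,q\in(1,\infty)$.

Ordinary averages behave differently. We show that the inequality
\begin{equation}\label{intro2}
\sum_{Q\ \mathrm{dyadic}}\left|A_Q\int_QV\vec f\,\right|^p\lesssim\int_{\mathbb R^n}|\vec f|^p
\end{equation}
follows from testing on the functions $|Ve|^{p'-2}Ve\,\one_Q$ when $p\ge2$, and that this
implication fails for every $p<2$. For scalar weights there is no such threshold.
It appears because a matrix weight can encode cancellation: our counterexample is a form of
the fact that $L^p$ does not embed into $\dot B^0_{p,p}$ for $p<2$.
Related thresholds occur in scalar two-weight problems involving $\ell^2$-valued functions;
see Lai and Treil \cite{lt} and Hyt\"onen and Vuorinen \cite{hv}.

The scalar proofs use principal cubes, on which the average of a function doubles.
This construction does not carry over directly, since a matrix average may grow in one direction
while remaining unchanged in another. We replace it by $m$ stopping families.
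They come from a variational problem on each cube, followed by Gaussian elimination along the tree of cubes.
For \eqref{intro2} we use a different argument, an induction on the number of test functions
that are quantitatively independent on a cube.

Three matters are left open. We do not seek the best dependence on $m$; for $p=2$, the constant
of \cite{ct} is much better than ours. For operators whose kernels have cancellation, such as
singular integrals, our conditions are only sufficient. Finally, for $p<2$ we give a sufficient
condition for \eqref{intro2}, but no characterization.

The article is arranged as follows.

In Section \ref{s2}, we construct the principal cubes (Theorem \ref{principal}).

In Section \ref{s3}, we characterize the two-weight inequalities for maximal operators
(Theorem \ref{maximal}) and for potentials (Theorem \ref{potential} and Corollary \ref{fractional}).
We then show that, for $p<q$, a bound of the $A_p$-dimension type reduces testing to a
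condition on single cubes (Corollary \ref{dimension}).

In Section \ref{s4}, we prove the Carleson embedding theorems (Theorem \ref{embedding})
and give the counterexample for $p<2$ (Theorem \ref{failure}).

We close the introduction by fixing notation. Cubes have edges parallel to the axes, and
$\ell(Q)$ is the edge length of $Q$. The symbol $\cQ$ denotes a dyadic grid, possibly a shifted one,
and $\cQ(R):=\{Q\in\cQ:\ Q\subset R\}$. The inner product of $\mathbb C^m$ is linear in the first
variable, $z_1,\ldots,z_m$ is the standard basis, and $\|A\|$ is the operator norm of a matrix $A$.
We write $p':=p/(p-1)$ and $\|\cdot\|_p:=\|\cdot\|_{L^p}$, and we read $0/0$ as $0$.
The notation $A\lesssim B$ stands for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$.
Unless we say otherwise, constants depend only on $m$, $n$, and the exponents.

\section{Principal Cubes for Matrix Weights}\label{s2}

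By a \emph{matrix weight} we mean a measurable function on $\mathbb R^n$ whose values are
nonnegative definite $m\times m$ matrices. We do not require invertibility.
Throughout, $p,q\in(1,\infty)$, and $V$ and $U$ are matrix weights with
$$
\|V\|\in L^{p'}_{\mathrm{loc}}\quad\text{and}\quad\|U\|\in L^q_{\mathrm{loc}}.
$$
Inequalities from $L^p(W_1)$ to $L^q(W_2)$ correspond to $V=W_1^{-1/p}$ and $U=W_2^{1/q}$.

\begin{definition}
For $e\in\mathbb C^m$, the \emph{test functions} and the associated measure are
$$
b_e:=|Ve|^{p'-1},\qquad\vec b_e:=|Ve|^{p'-2}Ve,\qquad\sigma_e(E):=\int_E|Ve|^{p'},
$$
with $\vec b_e:=0$ where $Ve=0$. Thus $|\vec b_e|=b_e$ and $\|b_e\one_E\|_p^p=\sigma_e(E)$.

Let $\cS\subset\cQ$ be finite. A \emph{stopping family} in $\cS$ is a subfamily $\cF$ that contains
all maximal cubes of $\cS$. For $Q\in\cS$, let $\pi_{\cF}Q$ be the smallest cube of $\cF$ containing $Q$.
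For $F\in\cF$, let $\cS_F:=\{Q\in\cS:\ \pi_{\cF}Q=F\}$, and let $\ch(F)$ consist of the maximal
cubes of $\cF$ strictly contained in $F$.
\end{definition}

The next theorem allows us to replace any function by test functions, simultaneously in all directions.

\begin{theorem}\label{principal}
Let $\cS\subset\cQ$ be finite and $0\le f\in L^p$. There exist stopping families
$\cF_1,\ldots,\cF_m$ in $\cS$ and vectors $e_{i,F}\in\mathbb C^m$, $F\in\cF_i$, such that the functions
$b_{i,F}:=b_{e_{i,F}}\one_F$ satisfy
\begin{equation}\label{packing}
\sum_{i=1}^m\sum_{F\in\cF_i}\|b_{i,F}\|_p^p\le C\|f\|_p^p
\end{equation}
and, for every $Q\in\cS$ and every $m\times m$ matrix $A$,
\begin{equation}\label{domination}
\int_Q\|AV\|f\le C\sum_{i=1}^m\int_Q\|AV\|\,b_{i,\pi_iQ}.
\end{equation}
Here $\pi_i:=\pi_{\cF_i}$, and $C$ depends only on $m$ and $p$.
\end{theorem}

The proof rests on two lemmas. In both, a finite list $\mathcal A_Q$ of vectors is attached to each
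$Q\in\cS$. For a seminorm $\rho$, we write
$$
\rho[Q]:=\sum_{R\in\cS,\,R\supset Q}\ \sum_{a\in\mathcal A_R}\rho(a).
$$

\begin{lemma}\label{equilibrium}
Let $\cS$ and $f$ be as in Theorem \ref{principal}. There exist lists $\mathcal A_Q\subset\mathbb C^m$
such that the functions
$$
u_Q:=\sum_{R\in\cS,\,R\supset Q}\ \sum_{a\in\mathcal A_R}|Va|\quad\text{and}\quad
u:=\sum_{R\in\cS}\one_R\sum_{a\in\mathcal A_R}|Va|
$$
satisfy $\|u\|_{p'}^{p'}\lesssim\|f\|_p^p$ and
\begin{equation}\label{euler}
\int_Q|Va|f\lesssim\int_Q|Va|\,u_Q^{p'-1}\quad\text{for all }Q\in\cS\text{ and }a\in\mathbb C^m.
\end{equation}
\end{lemma}

\begin{proof}
We define nonnegative functions $v_Q$ on $Q$, starting from the largest cubes.
Fix $Q\in\cS$, and let $w_Q$ be the sum of the functions $v_R$ with $R\in\cS$ and $R\supsetneq Q$.
Let $\Sigma$ be the unit sphere of the orthogonal complement of
$\{a:\ Va=0\text{ a.e.\ on }Q\}$. For a finite positive Borel measure $\nu$ on $\Sigma$, put
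$$
v_\nu:=\int_\Sigma|Va|\,d\nu(a),\qquad
J_Q(\nu):=\int_Q\left\{fv_\nu-\frac1{p'}\left[(w_Q+v_\nu)^{p'}-w_Q^{p'}\right]\right\}.
$$
If $\Sigma$ is empty, then $\nu=0$ is the only choice. Otherwise, compactness of $\Sigma$ gives
$\|v_\nu\|_{L^{p'}(Q)}\ge c_Q\nu(\Sigma)$ for some $c_Q>0$. Since $(w+v)^{p'}-w^{p'}\ge v^{p'}$, we have
$J_Q(\nu)\to-\infty$ as $\nu(\Sigma)\to\infty$. By dominated convergence, $J_Q$ is weak-$*$ continuous on
bounded sets. Hence it has a maximizer $\nu_Q$, and we let $v_Q:=v_{\nu_Q}$.

Differentiating $J_Q(\nu_Q+t\delta_a)$ at $t=0^+$, we obtain
\begin{equation}\label{euler2}
\int_Q|Va|f\le\int_Q|Va|\,(w_Q+v_Q)^{p'-1}
\end{equation}
for $a\in\Sigma$, and hence for all $a$. Moreover, $J_Q(\nu_Q)\ge J_Q(0)=0$.
Let $v:=\sum_Qv_Q\one_Q$. The cubes containing a given point form a chain, so the sum over $Q$ telescopes:
$$
0\le\sum_{Q\in\cS}J_Q(\nu_Q)=\int fv-\frac1{p'}\int v^{p'}.
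$$
H\"older's inequality now gives $\|v\|_{p'}^{p'}\le(p'\|f\|_p)^p$.

It remains to replace $\nu_Q$ by a finite list. The set
$$
Z:=\left\{\int_\Sigma\theta(a)a\,d\nu_Q(a):\ |\theta|\le1\right\}
$$
is compact. Let $\mathcal A_Q=(a_1,\ldots,a_k)$ be a basis of its span, chosen from $Z$ with a determinant
of maximal modulus. By Cramer's rule, every element of $Z$ is a combination of the $a_i$ with coefficients
of modulus at most $1$. Thus, for every matrix $B$,
$$
\max_i|Ba_i|\le\int_\Sigma|Ba|\,d\nu_Q(a)
\le\sum_{l=1}^m\max_{z\in Z}|\langle Bz,z_l\rangle|\le m\sum_i|Ba_i|.
$$
Taking $B=V(y)$, we get $v_Q\sim\sum_{a\in\mathcal A_Q}|Va|$ on $Q$. Therefore $u\sim v$, and
$u_Q\sim w_Q+v_Q$ on $Q$. Together with \eqref{euler2}, this proves the lemma.
\end{proof}

The sum defining $u_Q$ may have arbitrarily many terms. The following purely algebraic lemma
reduces their number to $m$.

\begin{lemma}\label{elimination}
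Let $E$ be a complex vector space of dimension $m\ge0$, and let a finite list $\mathcal A_Q\subset E$
be given for each $Q\in\cS$. There exist stopping families $\cF_1,\ldots,\cF_m$ and vectors
$e_{i,F}\in E$, $F\in\cF_i$, such that, for every seminorm $\rho$ on $E$ and every $Q\in\cS$,
\begin{equation}\label{elim}
\sum_{i=1}^m\ \sum_{F\in\cF_i,\,F\supset Q}\rho(e_{i,F})\lesssim\rho[Q]
\lesssim\sum_{i=1}^m\rho(e_{i,\pi_iQ}).
\end{equation}
The constants depend only on $m$.
\end{lemma}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. Let $\lambda$ be a nonzero linear functional on $E$.
After multiplying the given vectors by unimodular scalars, we may assume that $\lambda(a)\ge0$ for all of them. Put
$$
s_Q:=\sum_{R\in\cS,\,R\supset Q}\ \sum_{a\in\mathcal A_R}a\quad\text{and}\quad\Lambda_Q:=\lambda(s_Q).
$$
Let $\cF$ contain the maximal cubes of $\cS$ and, with each $F$, the maximal cubes $Q\in\cS$ such that
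$Q\subset F$ and $\Lambda_Q>2\Lambda_F$. Write $\pi:=\pi_{\cF}$, so that $\Lambda_Q\le2\Lambda_{\pi Q}$.
Let $F^-$ be the parent of $F$ in $\cF$; if $F$ is maximal, all quantities indexed by $F^-$ are zero. Define
$$
\eta_F:=\frac{s_F-s_{F^-}}{\Lambda_F-\Lambda_{F^-}}\ \text{ if }\Lambda_F>0,\qquad
\eta_F:=0\ \text{ if }\Lambda_F=0,\qquad e_F:=\Lambda_F\eta_F.
$$
We form new lists $\mathcal A_Q'$. They consist of the vectors $a-\lambda(a)\eta_{\pi Q}$ with
$a\in\mathcal A_Q$ and, when $Q=F\in\cF$, of the additional vector
$$
d_F:=\Lambda_{F^-}(\eta_{F^-}-\eta_F).
$$
All these vectors lie in $\ker\lambda$. Indeed, $\lambda(\eta_F)=1$ if $\Lambda_F>0$, while
$\Lambda_{\pi Q}=0$ forces $\lambda(a)=0$ for $a\in\mathcal A_Q$.
Let $\rho'[Q]$ denote the sum $\rho[Q]$ formed with the new lists.

Fix $Q$, let $F_0\supsetneq\cdots\supsetneq F_K=\pi Q$ be the cubes of $\cF$ containing $Q$, and put
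$S:=\sum_{k=0}^K\rho(e_{F_k})$. Since $\Lambda_F-\Lambda_{F^-}\ge\Lambda_F/2$, we have
$\rho(e_F)\le2\rho(s_F-s_{F^-})$. These differences involve disjoint groups of the given vectors, so
\begin{equation}\label{elim1}
S\le2\rho[Q].
\end{equation}
For each $k$, the sum of $\lambda(a)$ over $a\in\mathcal A_R$, $R\supset Q$, and $\pi R=F_k$ is at most
$2\Lambda_{F_k}$. Hence
$$
\sum_{R\in\cS,\,R\supset Q}\ \sum_{a\in\mathcal A_R}\rho(\lambda(a)\eta_{\pi R})\le2S.
$$
Also $\rho(d_F)\le\rho(e_{F^-})+\rho(e_F)$. It follows that
\begin{equation}\label{elim2}
\rho'[Q]\le\rho[Q]+4S\le9\rho[Q]\quad\text{and}\quad\rho[Q]\le\rho'[Q]+2S.
\end{equation}
For $k\ge1$, the identity
$e_{F_{k-1}}=d_{F_k}+(\Lambda_{F_{k-1}}/\Lambda_{F_k})e_{F_k}$ gives
$$
\rho(e_{F_{k-1}})\le\rho(d_{F_k})+\tfrac12\rho(e_{F_k}).
$$
Summing over $k$, we find that $S\le\rho(e_{\pi Q})+\rho'[Q]+S/2$. By \eqref{elim2},
\begin{equation}\label{elim3}
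\rho[Q]\le5\rho'[Q]+4\rho(e_{\pi Q}).
\end{equation}
Apply the induction hypothesis to the new lists in $\ker\lambda$, and add $\cF_m:=\cF$ and $e_{m,F}:=e_F$.
The first inequality in \eqref{elim} follows from \eqref{elim1} and \eqref{elim2}, and the second from \eqref{elim3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{principal}]
Apply Lemma \ref{elimination} to the lists of Lemma \ref{equilibrium}. The resulting families and vectors do not
depend on $\rho$, so we may take $\rho(a):=|V(y)a|$ for each $y$.
The first inequality in \eqref{elim}, applied to the smallest cube of $\cS$ containing $y$, gives
$$
\sum_i\sum_{F\in\cF_i}\one_F|Ve_{i,F}|\lesssim u.
$$
Raising this to the power $p'$ and integrating, we obtain \eqref{packing}.
The second inequality in \eqref{elim} gives $u_Q^{p'-1}\lesssim\sum_ib_{i,\pi_iQ}$ on $Q$.
We insert this into \eqref{euler} with $a=A^*z_l$ and sum over $l$.
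Since $\|AV\|=\|VA^*\|\sim\sum_l|VA^*z_l|$, we arrive at \eqref{domination}.
\end{proof}

\section{Two-Weight Inequalities for Maximal Operators and Potentials}\label{s3}

In this section, $r\in(0,\infty]$ is defined by
$$
\frac1r:=\max\left\{\frac1q-\frac1p,\,0\right\}.
$$
Thus $r=\infty$ exactly when $p\le q$. For a finite nonnegative sequence $\gamma$, H\"older's inequality gives
\begin{equation}\label{holder}
\|\gamma\|_{\ell^r}=\sup\left\{\|\{\gamma_k\theta_k\}_k\|_{\ell^q}:\ \theta_k\ge0,\ \|\theta\|_{\ell^p}\le1\right\}.
\end{equation}
We also use the standard fact that there are finitely many shifted dyadic grids such that every cube $Q$ lies
in a cube of one of them with edge length at most $6\ell(Q)$; see \cite[Section 2]{im}.

\subsection{Maximal Operators}

For $\alpha\in[0,n)$, let
$$
\mathcal M_\alpha f(x):=\sup_{Q\ni x}|Q|^{\frac\alpha n-1}\int_Q\|U(x)V(y)\|\,|f(y)|\,dy,
$$
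where $Q$ runs over all cubes. The usual Christ--Goldberg operator has $|U(x)V(y)\vec f(y)|$ under the integral.
The two versions have the same norm up to a factor $m$, as one sees by taking $\vec f=fz_l$.

\begin{theorem}\label{maximal}
Let $p,q\in(1,\infty)$ and $\alpha\in[0,n)$. If $p\le q$, then
\begin{equation}\label{max1}
\|\mathcal M_\alpha\|_{L^p\to L^q}\sim
\sup_{Q,\,e}\frac{\|\one_Q\mathcal M_\alpha(b_e\one_Q)\|_q}{\sigma_e(Q)^{1/p}}.
\end{equation}
For all $p$ and $q$,
\begin{equation}\label{max2}
\|\mathcal M_\alpha\|_{L^p\to L^q}\sim\mathfrak M:=
\sup\left\|\left\{\frac{\|\one_{E_k}\mathcal M_\alpha(b_{e_k}\one_{Q_k})\|_q}
{\sigma_{e_k}(Q_k)^{1/p}}\right\}_k\right\|_{\ell^r}.
\end{equation}
The last supremum is over finite sequences of cubes $Q_k$, vectors $e_k$, and pairwise disjoint
measurable sets $E_k\subset Q_k$.
\end{theorem}

\begin{proof}
When $r=\infty$, the right-hand sides of \eqref{max1} and \eqref{max2} coincide, so it suffices to prove \eqref{max2}.
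Given $Q_k$, $e_k$, $E_k$, and $\theta_k\ge0$, let
\begin{equation}\label{maxtest}
f:=\max_k\theta_k\,\sigma_{e_k}(Q_k)^{-1/p}\,b_{e_k}\one_{Q_k}.
\end{equation}
Then $\|f\|_p\le\|\theta\|_{\ell^p}$. On $E_k$, we bound $\mathcal M_\alpha f$ from below using the $k$th term.
By \eqref{holder}, this gives $\mathfrak M\le\|\mathcal M_\alpha\|_{L^p\to L^q}$.

For the converse, the shifted grids and monotone convergence allow us to restrict the supremum in
$\mathcal M_\alpha$ to a finite dyadic family $\cS$. Denote the restricted operator by $\mathcal M_{\alpha,\cS}$.
Let $f\ge0$. Theorem \ref{principal} with $A=U(x)$ gives
\begin{equation}\label{maxdom}
\mathcal M_{\alpha,\cS}f\lesssim\sum_{i=1}^m\max_{F\in\cF_i}\mathcal M_{\alpha,\cQ(F)}(b_{i,F}).
\end{equation}
For fixed $i$, choose disjoint sets $E_F\subset F$ according to the cube at which the maximum is attained.
By \eqref{holder} and \eqref{packing}, the $L^q$ norm of the $i$th term is at most
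$$
\left(\sum_{F\in\cF_i}\|\one_{E_F}\mathcal M_\alpha(b_{i,F})\|_q^q\right)^{1/q}
\le\mathfrak M\left(\sum_{F\in\cF_i}\|b_{i,F}\|_p^p\right)^{1/p}\lesssim\mathfrak M\|f\|_p.\qedhere
$$
\end{proof}

\subsection{Potentials}

Let $\{\Lambda_Q\}_{Q\in\cQ}$ be arbitrary $m\times m$ matrices. For $\cS\subset\cQ$ and $f\ge0$, let
$$
T_{\cS}f(x):=\sum_{Q\in\cS}\one_Q(x)\int_Q\|U(x)\Lambda_QV(y)\|\,f(y)\,dy,
$$
and let $T:=T_{\cQ}$. The adjoint $T_{\cS}^*$ has the same form, with $(U,V,\Lambda_Q)$ replaced by $(V,U,\Lambda_Q^*)$.
The dual test functions and measures are
$$
c_e:=|Ue|^{q-1}\quad\text{and}\quad\omega_e(E):=\int_E|Ue|^q.
$$
Define
$$
\mathfrak T:=\sup\left\|\left\{\frac{\|T_{\cS_k}(b_{e_k})\|_q}{\sigma_{e_k}(Q_k)^{1/p}}\right\}_k\right\|_{\ell^r}
\quad\text{and}\quad
\mathfrak T^*:=\sup\left\|\left\{\frac{\|T^*_{\cS_k}(c_{e_k})\|_{p'}}{\omega_{e_k}(Q_k)^{1/q'}}\right\}_k\right\|_{\ell^r}.
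$$
The suprema are over finite sequences of cubes $Q_k\in\cQ$, vectors $e_k$, and pairwise disjoint families
$\cS_k\subset\cQ(Q_k)$. When $p\le q$, these are simply the Sawyer constants
$$
\mathfrak T=\sup_{R\in\cQ,\,e}\frac{\|T_{\cQ(R)}(b_e)\|_q}{\sigma_e(R)^{1/p}}
\quad\text{and}\quad
\mathfrak T^*=\sup_{R\in\cQ,\,e}\frac{\|T^*_{\cQ(R)}(c_e)\|_{p'}}{\omega_e(R)^{1/q'}}.
$$

\begin{theorem}\label{potential}
For all $p,q\in(1,\infty)$, we have $\|T\|_{L^p\to L^q}\sim\mathfrak T+\mathfrak T^*$.
\end{theorem}

\begin{proof}
Apply $T$ to the function \eqref{maxtest}. Since the families $\cS_k$ are disjoint,
$$
Tf\ge\sum_k\theta_k\,\sigma_{e_k}(Q_k)^{-1/p}\,T_{\cS_k}(b_{e_k}).
$$
The $q$th power of a sum of nonnegative terms dominates the sum of their $q$th powers.
Hence \eqref{holder} gives $\mathfrak T\le\|T\|$. The bound for $\mathfrak T^*$ follows by duality,
because $1/p'-1/q'=1/q-1/p$.

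For the converse, we combine Theorem \ref{principal} with the parallel stopping argument of the scalar theory;
see \cite{h,hhl}. Let $\cS$ be finite and $f,g\ge0$. Apply Theorem \ref{principal} to $(V,p,f)$, and use
\eqref{domination} with $A=U(x)\Lambda_Q$. Then apply it to $(U,q',g)$, and use \eqref{domination} with
$A=V(y)\Lambda_Q^*$. It follows that $\int gT_{\cS}f$ is bounded by a constant times a sum of $m^2$ expressions of the form
\begin{equation}\label{parallel}
\sum_{Q\in\cS}\int_Q\int_Q\|U(x)\Lambda_QV(y)\|\,b_{\pi_{\cF}Q}(y)\,c_{\pi_{\cG}Q}(x)\,dy\,dx.
\end{equation}
Here $\cF$ and $\cG$ are stopping families, $b_F$ and $c_G$ are test functions restricted to $F$ and $G$, and
$$
\sum_{F\in\cF}\|b_F\|_p^p\lesssim\|f\|_p^p,\qquad\sum_{G\in\cG}\|c_G\|_{q'}^{q'}\lesssim\|g\|_{q'}^{q'}.
$$
The cubes $F=\pi_{\cF}Q$ and $G=\pi_{\cG}Q$ are nested. If $G\subset F$, then $\pi_{\cF}G=F$.
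Put $g_F:=\max\{c_G:\ G\in\cG,\ \pi_{\cF}G=F\}$, or $g_F:=0$ if there is no such $G$.
Then $\sum_F\|g_F\|_{q'}^{q'}\le\sum_G\|c_G\|_{q'}^{q'}$.
The part of \eqref{parallel} with $G\subset F$ is therefore at most
$$
\sum_{F\in\cF}\int g_F\,T_{\cS_F}(b_F)
\le\left(\sum_F\|T_{\cS_F}(b_F)\|_q^q\right)^{1/q}\left(\sum_F\|g_F\|_{q'}^{q'}\right)^{1/q'}
\lesssim\mathfrak T\|f\|_p\|g\|_{q'}.
$$
By symmetry, the part with $F\subset G$ is bounded by $C\mathfrak T^*\|f\|_p\|g\|_{q'}$.
Letting $\cS$ increase to $\cQ$ completes the argument.
\end{proof}

For $\alpha\in(0,n)$ and $f\ge0$, let
$$
\mathcal I_\alpha f(x):=\int_{\mathbb R^n}\frac{\|U(x)V(y)\|}{|x-y|^{n-\alpha}}\,f(y)\,dy,
$$
and let $\mathcal I_\alpha^*$ be its adjoint.

\begin{corollary}\label{fractional}
If $1<p\le q<\infty$ and $\alpha\in(0,n)$, then
$$
\|\mathcal I_\alpha\|_{L^p\to L^q}\sim
\sup_{Q,\,e}\frac{\|\one_Q\mathcal I_\alpha(b_e\one_Q)\|_q}{\sigma_e(Q)^{1/p}}
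+\sup_{Q,\,e}\frac{\|\one_Q\mathcal I^*_\alpha(c_e\one_Q)\|_{p'}}{\omega_e(Q)^{1/q'}}.
$$
\end{corollary}

\begin{proof}
For $x\ne y$, the kernel $|x-y|^{\alpha-n}$ is comparable to the sum, over the shifted grids, of
$\sum_Q\ell(Q)^{\alpha-n}\one_Q(x)\one_Q(y)$. Apply Theorem \ref{potential} in each grid, with
$\Lambda_Q$ equal to $\ell(Q)^{\alpha-n}$ times the identity.
\end{proof}

The same comparison of kernels shows that Theorem \ref{potential} characterizes the boundedness of
$\mathcal I_\alpha$ for $q<p$ as well.

\begin{remark}
\begin{enumerate}[\rm(i)]
\item Let $\Lambda_Q$ be $|Q|^{-1}$ times the identity on a sparse family, and zero elsewhere.
Then $T$ is the scalar operator that controls the convex body sparse operator of \cite{nptv}.
Uniform testing over sparse families is therefore sufficient for the two-weight boundedness
of Calder\'on--Zygmund operators.
\item The results also apply to scalar problems. Let $u,v\ge0$ and let $\beta$ be a complex-valued function,
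with $u(1+|\beta|)\in L^q_{\mathrm{loc}}$ and $v(1+|\beta|)\in L^{p'}_{\mathrm{loc}}$.
Suitable $2\times2$ weights of rank one give $\|U(x)V(y)\|=u(x)|\beta(x)-\beta(y)|v(y)$.
We thus obtain two-weight characterizations for maximal and positive fractional commutators,
with no oscillation hypothesis on $\beta$. The test functions are $(v|t_1+t_2\beta|)^{p'-1}\one_Q$ with $t_1,t_2\in\mathbb C$.
\end{enumerate}
\end{remark}

\subsection{Reducing Operators and $A_p$-Dimensions}

For each cube $Q$, choose nonnegative definite matrices $V_Q$ and $U_Q$ such that
$$
|V_Qe|\sim\sigma_e(Q)^{1/p'}\quad\text{and}\quad|U_Qe|\sim\omega_e(Q)^{1/q}\quad\text{for all }e\in\mathbb C^m.
$$
Up to normalization, these are the reducing operators; see \cite[Proposition 1.2]{g}.
Summing over columns gives $\|V_QB\|\sim\|\,\|VB\|\,\|_{L^{p'}(Q)}$ for every matrix $B$, and similarly for $U_Q$.

If $V_Q$ is invertible, then $b_e\le|V_Qe|^{p'-1}\|VV_Q^{-1}\|^{p'-1}$, and the last factor has $L^p(Q)$ norm comparable to $1$.
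In that case, \eqref{max1} can be tested on just one function for each cube, namely $\|VV_Q^{-1}\|^{p'-1}\one_Q$.

We say that $V$ has \emph{dimension below $n$} if there exist $d<n$ and $C_d$ such that
\begin{equation}\label{dim}
\sigma_e(Q)\le C_d\left[\frac{\ell(Q)}{\ell(R)}\right]^{n-d}\sigma_e(R)
\quad\text{for all cubes }Q\subset R\text{ and all }e.
\end{equation}
For $U$, the definition is the same with $\omega_e$ in place of $\sigma_e$.
If $V=W^{-1/p}$ with $W\in A_p$, then \eqref{dim} holds with $d$ an $A_{p'}$-dimension of $W^{-p'/p}$;
see \cite[Section 2]{bhyy}. We assume only \eqref{dim}, and no $A_p$ condition.
The next result extends a theorem of Sawyer and Wheeden \cite{sw} to matrix weights.

\begin{corollary}\label{dimension}
Let $1<p<q<\infty$ and $\mathfrak A:=\sup_Q|Q|^{\frac\alpha n-1}\|V_QU_Q\|$.
If $\alpha\in[0,n)$ and $V$ has dimension below $n$, then $\|\mathcal M_\alpha\|_{L^p\to L^q}\sim\mathfrak A$.
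If $\alpha\in(0,n)$ and both weights have dimension below $n$, then $\|\mathcal I_\alpha\|_{L^p\to L^q}\sim\mathfrak A$.
The constants may also depend on those in \eqref{dim}.
\end{corollary}

\begin{proof}
Let $T$ be the dyadic operator from the proof of Corollary \ref{fractional}; its definition also makes sense for $\alpha=0$.
H\"older's inequality gives $\|T_{\{Q\}}(b_e)\|_q\lesssim\mathfrak A\,\sigma_e(Q)^{1/p}$.
Cubes of one generation are disjoint, so \eqref{dim} yields
\begin{align*}
\|T_{\cQ(R)}(b_e)\|_q
&\lesssim\mathfrak A\sum_{k=0}^\infty\Bigg(\sum_{Q\in\cQ(R),\ \ell(Q)=2^{-k}\ell(R)}\sigma_e(Q)^{q/p}\Bigg)^{1/q}\\
&\lesssim\mathfrak A\sum_{k=0}^\infty2^{-k(n-d)(\frac1p-\frac1q)}\sigma_e(R)^{1/p}
\lesssim\mathfrak A\,\sigma_e(R)^{1/p}.
\end{align*}
Since $\mathcal M_{\alpha,\cQ(R)}\le T_{\cQ(R)}$, the upper bound for $\mathcal M_\alpha$ follows from
\eqref{maxdom} and \eqref{packing}. For $\mathcal I_\alpha$, we combine this estimate and its dual with Theorem \ref{potential}.

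For the lower bounds, fix $Q$. By the Hahn--Banach theorem, there are functions $\vec f_l$ on $Q$ such that
$\|\vec f_l\|_p\lesssim1$ and $\langle V_Qa,z_l\rangle=\int_Q\langle Va,\vec f_l\rangle$ for all $a$.
With $f:=\sum_l|\vec f_l|$, we get
$$
\|V_QU(x)\|\lesssim\int_Q\|U(x)V(y)\|f(y)\,dy.
$$
Taking the $L^q(Q)$ norm gives $\mathfrak A\lesssim\|\mathcal M_\alpha\|_{L^p\to L^q}$.
Finally, $\mathcal M_\alpha f\lesssim\mathcal I_\alpha f$ when $\alpha>0$.
\end{proof}

\section{Carleson Embeddings into Matrix-Weighted Sequence Spaces}\label{s4}

We now consider the ordinary integrals and the convex bodies
$$
x_Q(\vec f):=\int_QV\vec f\quad\text{and}\quad
\mathcal K_Q(f):=\left\{\int_QV\vec g:\ |\vec g|\le f\right\}.
$$
Only a few properties of the target space are needed.

\begin{definition}
Let $\|\cdot\|_{\cY}$ be a seminorm, possibly taking the value $\infty$, on sequences
$t=\{t_Q\}_{Q\in\cQ}\subset\mathbb C^m$. For $\cS\subset\cQ$, let $\|t_Q\|_{\cY(\cS)}$ be the seminorm of the
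restriction of $t$ to $\cS$. We call $\cY$ \emph{$p$-admissible} if
\begin{enumerate}[\rm(i)]
\item $\|\{\theta_Qt_Q\}\|_{\cY}\le\|t\|_{\cY}$ for all scalars with $|\theta_Q|\le1$;
\item $\|t_Q\|_{\cY(\bigcup_k\cS_k)}^p\le\sum_k\|t_Q\|_{\cY(\cS_k)}^p$ for pairwise disjoint families $\cS_k$;
\item $\|t\|_{\cY}$ is the supremum of $\|t_Q\|_{\cY(\cS)}$ over finite families $\cS$.
\end{enumerate}
\end{definition}

The first example is $(\sum_Q|A_Qt_Q|^p)^{1/p}$, with arbitrary matrices $A_Q$.
Another is $\|\sup_Q|Q|^{-1}|Ut_Q|\one_Q\|_p$, which gives the dyadic maximal operator with the modulus outside the integral.
More generally, take the norms defining the spaces $\dot b^{s,\tau}_{p_1,q_1}(W)$ and
$\dot f^{s,\tau}_{p_1,q_1}(W)$ of \cite{bhyy}, with an arbitrary matrix weight $W$, and apply them to $\{A_Qt_Q\}$.
These are $p$-admissible whenever $\min\{p_1,q_1\}\ge p$. Indeed, (ii) is then the triangle inequality in the
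mixed norm with exponents $p_1/p$ and $q_1/p$.

We write $\|\mathcal K_Q\|_{\cY(\cS)}$ for the supremum of $\|t_Q\|_{\cY(\cS)}$ over all choices $t_Q\in\mathcal K_Q$.

\begin{theorem}\label{embedding}
Let $\cY$ be $p$-admissible.
\begin{enumerate}[\rm(i)]
\item If $p\in(1,\infty)$, then
$$
\sup_{f\ge0}\frac{\|\mathcal K_Q(f)\|_{\cY(\cQ)}}{\|f\|_p}
\sim\sup_{R\in\cQ,\,e}\frac{\|\mathcal K_Q(b_e)\|_{\cY(\cQ(R))}}{\sigma_e(R)^{1/p}}.
$$
\item If $p\in[2,\infty)$, then
$$
\sup_{\vec f}\frac{\|x_Q(\vec f)\|_{\cY(\cQ)}}{\|\vec f\|_p}
\sim\mathfrak C:=\sup_{R\in\cQ,\,e}\frac{\|x_Q(\vec b_e)\|_{\cY(\cQ(R))}}{\sigma_e(R)^{1/p}}.
$$
\end{enumerate}
The constants depend only on $m$ and $p$.
\end{theorem}

For $p=2$ and the first example above, (ii) is the theorem of Culiuc and Treil \cite{ct}.
In both parts, the right-hand side is clearly at most the left-hand side.

\begin{proof}[Proof of Theorem \ref{embedding}(i)]
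The set $\mathcal K_Q(f)$ is compact and convex, with support function $a\mapsto\int_Q|Va|f$.
Let $\cS$ be finite. Using \eqref{domination} with $A=z_1a^*$, we obtain
$$
\mathcal K_Q(f)\subset C\sum_{i=1}^m\mathcal K_Q(b_{i,\pi_iQ})\quad\text{for all }Q\in\cS.
$$
For each $i$, split $\cS$ into the families $\cS_F$ with $F\in\cF_i$.
Admissibility, the testing condition, and \eqref{packing} then give the required bound.
\end{proof}

Part (ii) needs a different proof, because its testing condition does not control convex bodies \cite{npst}.

\subsection{Projections onto Test Functions}

We begin with the classical Carleson lemma, in the form that we need.

\begin{lemma}\label{carleson}
Let $\cY$ be $p$-admissible, $\cS$ finite, and $e\in\mathbb C^m$. Suppose that
$\|t_Q\|_{\cY(\cS\cap\cQ(R))}^p\le K\sigma_e(R)$ for every $R\in\cS$.
If the scalars $\xi_Q$ satisfy $|\xi_Q|b_e\le h$ a.e.\ on $Q$, then
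$\|\xi_Qt_Q\|_{\cY(\cS)}^p\lesssim K\|h\|_p^p$.
\end{lemma}

\begin{proof}
Group the cubes according to $2^k<|\xi_Q|\le2^{k+1}$. The maximal cubes of the $k$th group are disjoint and lie,
up to null sets, in $\{h\ge2^kb_e\}$. Therefore
$$
\|\xi_Qt_Q\|_{\cY(\cS)}^p\le K\sum_{k\in\mathbb Z}2^{(k+1)p}\int_{\{h\ge2^kb_e\}}b_e^p\lesssim K\|h\|_p^p.\qedhere
$$
\end{proof}

Fix vectors $e_1,\ldots,e_j$ with $0\le j\le m+1$, and abbreviate $\vec b_k:=\vec b_{e_k}$, $b_k:=b_{e_k}$, and
$\sigma_k:=\sigma_{e_k}$. If $\sigma_k(Q)>0$ for all $k$, let $G_Q$ be the $j\times j$ matrix with entries
$$
(G_Q)_{ki}:=\frac1{\sigma_i(Q)^{1/p}\sigma_k(Q)^{1/p'}}\int_Q\langle\vec b_i,Ve_k\rangle.
$$
These have modulus at most $1$, by H\"older's inequality.

\begin{definition}
Let $\delta\in(0,1]$. A cube $Q$ is \emph{$\delta$-regular} for $(e_1,\ldots,e_j)$ if $\sigma_k(Q)>0$ for all $k$
and $|\det G_Q|\ge\delta$. For such a cube, let
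$$
P_Q\vec f:=\one_Q\sum_{k=1}^j\xi_k(Q)\vec b_k
$$
be the unique function of this form such that $\int_Q\langle\vec f-P_Q\vec f,Ve_k\rangle=0$ for all $k$.
If $j=0$, then every cube is regular and $P_Q:=0$.
\end{definition}

The next lemma shows that these oblique projections behave like a martingale.
The idea of using polynomials of bounded degree to control matrix inverses comes from \cite{ct},
where it takes a different form.

\begin{lemma}\label{projections}
Let $p\ge2$ and $\vec f\in L^p$. The following estimates hold with constants depending on $m$, $p$, and $\delta$.
\begin{enumerate}[\rm(i)]
\item There is a function $h$ with $\|h\|_p\lesssim\|\vec f\|_p$ such that $|\xi_k(Q)|b_k\le h$ a.e.\ on $Q$,
for all $k$ and all $\delta$-regular cubes $Q\in\cQ$.
\item Let $\cF\subset\cQ$ be a finite family of $\delta$-regular cubes. For $F\in\cF$, let $E(F)$ be the part of $F$
not covered by $\ch(F)$, and put
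$$
\Delta_F:=\vec f\,\one_{E(F)}+\sum_{Q\in\ch(F)}P_Q\vec f-P_F\vec f.
$$
Then $\sum_{F\in\cF}\|\Delta_F\|_p^p\lesssim\|\vec f\|_p^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $j=0$ is immediate, so let $j\ge1$. Define
$$
E_Q^k\vec g:=\one_Q\,\frac{\vec b_k}{\sigma_k(Q)}\int_Q\langle\vec g,Ve_k\rangle
\quad\text{and}\quad D_Q:=\sum_{k=1}^jE_Q^k.
$$
On $Q$, the function $E_Q^k\vec g$ is $\vec b_k$ times the $\sigma_k$-average of
$g_k:=\langle\vec g,Ve_k\rangle|Ve_k|^{-p'}$. Note that $\|g_k\|_{L^p(\sigma_k)}\le\|\vec g\|_p$.
Let $M^{\sigma_k}$ be the dyadic maximal operator for the measure $\sigma_k$, and put
$$
\mathcal Tg:=\sum_{k=1}^jb_k\,M^{\sigma_k}(g/b_k).
$$
This operator is monotone on nonnegative functions and has norm at most $jp'$ on $L^p$.
Moreover, $\sum_k|E_Q^k\vec g|\le\mathcal T|\vec g|$.

In the basis $\{\sigma_i(Q)^{-1/p}\vec b_i\one_Q\}_i$, the restriction of $D_Q$ to the range of $P_Q$ has matrix $G_Q$.
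Also $D_QP_Q=D_Q$. By the Cayley--Hamilton theorem, $G_Q^{-1}=\sum_{l=0}^{j-1}\gamma_l(Q)G_Q^l$ with
$|\gamma_l(Q)|\lesssim1$. Consequently,
\begin{equation}\label{cayley}
P_Q=\sum_{l=0}^{j-1}\gamma_l(Q)D_Q^{l+1}\quad\text{and}\quad
\xi_k(Q)\vec b_k\one_Q=E_Q^k\sum_{l=0}^{j-1}\gamma_l(Q)D_Q^l\vec f.
\end{equation}
Thus (i) holds with $h:=C\sum_{l=1}^j\mathcal T^l|\vec f|$.

We turn to (ii). The sets $E(F)$ are disjoint, and $|\Delta_F|\le|\vec f|+jh$ on $E(F)$.
Their total contribution is therefore bounded by $C\|\vec f\|_p^p$.
On $Q\in\ch(F)$, we have $\Delta_F=P_Q(\vec f-P_F\vec f)$. By \eqref{cayley},
$$
\|\Delta_F\one_Q\|_p\lesssim\sum_k\|E_Q^k(\vec f-P_F\vec f)\|_p.
$$
Put $d_Q^k\vec g:=\one_Q(E_Q^k\vec g-E_F^k\vec g)$. Since $E_F^k(\vec f-P_F\vec f)=0$,
\begin{equation}\label{split}
E_Q^k(\vec f-P_F\vec f)=d_Q^k\vec f-\sum_{i=1}^j\xi_i(F)\,d_Q^k\vec b_i.
\end{equation}
For every $R\in\cF$ and every $\vec g$,
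\begin{equation}\label{cotype}
\sum_{F\in\cF,\,F\subset R}\ \sum_{Q\in\ch(F)}\|d_Q^k\vec g\|_p^p\le2^p\|\vec g\,\one_R\|_p^p.
\end{equation}
Indeed, this is an inequality for the martingale differences of the scalar function $g_k$ with respect to $\sigma_k$.
It holds in $L^2(\sigma_k)$ by orthogonality and in $L^\infty(\sigma_k)$ with norm $2$, so it holds for $p\ge2$ by interpolation.

Estimate \eqref{cotype} controls the sum of the first terms in \eqref{split}.
With $\vec g=\vec b_i$, it also shows that the numbers $\tau_F:=\sum_{Q\in\ch(F)}\|d_Q^k\vec b_i\|_p^p$ satisfy
$\sum_{F\subset R}\tau_F\le2^p\sigma_i(R)$. By (i) and Lemma \ref{carleson} with $\cY=\ell^p$,
$$
\sum_{F\in\cF}|\xi_i(F)|^p\tau_F\lesssim\|h\|_p^p\lesssim\|\vec f\|_p^p.
$$
This controls the remaining terms and proves (ii).
\end{proof}

\subsection{The Embedding for $p\ge2$}

Theorem \ref{embedding}(ii) is the case $j=0$ of the following proposition.

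\begin{proposition}\label{induction}
Let $p\ge2$, $j\in\{0,\ldots,m+1\}$, and $\delta\in(0,1]$. There is a constant $K(j,\delta)$, depending also on $m$ and $p$,
with the following property. If $\cS\subset\cQ$ is a finite family of cubes that are $\delta$-regular for some fixed
$(e_1,\ldots,e_j)$, then
$$
\|x_Q(\vec f)\|_{\cY(\cS)}\le K(j,\delta)\,\mathfrak C\,\|\vec f\|_p\quad\text{for all }\vec f\in L^p.
$$
\end{proposition}

\begin{proof}
We argue by downward induction on $j$. If $j=m+1$, then the vectors $e_k$ are linearly dependent.
So are the rows of $G_Q$, and there are no regular cubes.

Now let $j\le m$, and assume the assertion for $j+1$ and every $\delta$. Constants may now depend on $\delta$.
Let $Y:=\operatorname{span}\{e_1,\ldots,e_j\}$, and define the seminorms
$$
\phi_Q(a):=\|Va\|_{L^{p'}(Q)}\quad\text{and}\quad\bar\phi_Q(a):=\min_{y\in Y}\phi_Q(a+y).
$$
For disjoint cubes $Q\subset F$, we have $\sum_Q\bar\phi_Q(a)^{p'}\le\bar\phi_F(a)^{p'}$.

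\medskip
\emph{Step 1) Adding a vector.} We claim that there is $\varepsilon\in(0,1)$, depending only on $m$, $p$, and $\delta$, such that
\begin{equation}\label{extend}
Q\in\cS\ \text{ and }\ \bar\phi_Q(a)>(1-\varepsilon)\phi_Q(a)
\end{equation}
imply that $Q$ is $(\delta/2)$-regular for $(e_1,\ldots,e_j,a)$.

Note first that \eqref{extend} forces $\phi_Q(a)>0$. Let $A:=Va/\phi_Q(a)$ and $B:=Ve_k/\phi_Q(e_k)$, and put
$\gamma:=\int_Q\langle|A|^{p'-2}A,B\rangle$. This is the $k$th entry in the last column of the enlarged matrix.
Since $1<p'\le2$, the derivative of $z\mapsto|z|^{p'}$ is H\"older continuous of order $p'-1$. Hence, for $t\in\mathbb C$,
$$
\|A-tB\|_{L^{p'}(Q)}^{p'}\le1-p'\operatorname{Re}(\bar t\gamma)+C|t|^{p'}.
$$
If $|\gamma|\ge\kappa>0$, then a suitable small $t$ makes the left-hand side at most $(1-\varepsilon)^{p'}$,
where $\varepsilon>0$ depends only on $\kappa$ and $p$. This contradicts \eqref{extend}.
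Thus the first $j$ entries of the last column have modulus less than $\kappa$, and its last entry is $1$.
Expanding along this column shows that the new determinant has modulus at least $\delta-j\,j!\,\kappa$.
Choosing $\kappa$ small proves the claim.

\medskip
\emph{Step 2) The stopping family.} We construct $\cF$, starting from the maximal cubes of $\cS$.
Given $F\in\cF$, choose an $(\varepsilon/2)$-net $a_1,\ldots,a_N$ of $\{a:\ \bar\phi_F(a)=1\}$ with respect to $\bar\phi_F$.
We may take $N\lesssim1$. After adding elements of $Y$, we may also assume that
$\phi_F(a_\nu)=\bar\phi_F(a_\nu)=1$. If $\bar\phi_F$ vanishes identically, the net is empty.
Let $\ch(F)$ consist of the maximal cubes $Q\in\cS$, $Q\subsetneq F$, such that
$$
\bar\phi_Q(a_\nu)\le(1-\varepsilon)\phi_Q(a_\nu)\quad\text{for every }\nu.
$$
Add these cubes to $\cF$ and repeat.

For each $\nu$, we have $(\sum_{Q\in\ch(F)}\bar\phi_Q(a_\nu)^{p'})^{1/p'}\le1-\varepsilon$.
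Approximation by the net and Minkowski's inequality give
\begin{equation}\label{decay}
\Bigg(\sum_{Q\in\ch(F)}\bar\phi_Q(a)^{p'}\Bigg)^{1/p'}\le\left(1-\frac\varepsilon2\right)\bar\phi_F(a)
\quad\text{for all }a\in\mathbb C^m.
\end{equation}
If the net is nonempty, then every $Q\in\cS_F$, including $F$, satisfies \eqref{extend} for some $a_\nu$.
Thus $\cS_F$ is a union of $N$ families to which the induction hypothesis applies. It follows that
\begin{equation}\label{local}
\|x_Q(\vec g)\|_{\cY(\cS_F)}\lesssim\mathfrak C\|\vec g\|_p\quad\text{for all }\vec g\in L^p.
\end{equation}
If the net is empty, then $\cS_F=\{F\}$ and $x_F(\vec f-P_F\vec f)=0$, so we will not need \eqref{local}.

\medskip
\emph{Step 3) The remainders are summable.} The functional $a\mapsto\int_F\langle\vec f-P_F\vec f,Va\rangle$
vanishes on $Y$. Hence it has a finite norm $r_F$ with respect to $\bar\phi_F$.
With $\Delta_F$ as in Lemma \ref{projections},
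\begin{equation}\label{identity}
(\vec f-P_F\vec f)\one_F=\Delta_F+\sum_{Q\in\ch(F)}(\vec f-P_Q\vec f)\one_Q.
\end{equation}
Pair this identity with $Va$, where $\phi_F(a)=\bar\phi_F(a)\le1$. H\"older's inequality and \eqref{decay} give
$$
r_F\le\|\Delta_F\|_p+\left(1-\frac\varepsilon2\right)\Bigg(\sum_{Q\in\ch(F)}r_Q^p\Bigg)^{1/p}.
$$
Take the $\ell^p$ norm over the finite family $\cF$ and absorb the last term. By Lemma \ref{projections}(ii),
\begin{equation}\label{remainders}
\sum_{F\in\cF}r_F^p\lesssim\sum_{F\in\cF}\|\Delta_F\|_p^p\lesssim\|\vec f\|_p^p.
\end{equation}

\medskip
\emph{Step 4) Summation.} Since $\bar\phi_F\le\phi_F$, the Hahn--Banach theorem provides a function $\vec\rho_F$,
supported in $F$, such that
$$
\|\vec\rho_F\|_p\le r_F\quad\text{and}\quad x_F(\vec\rho_F)=x_F(\vec f-P_F\vec f).
$$
Let $\vec g_F:=\Delta_F+\sum_{Q\in\ch(F)}\vec\rho_Q$. By \eqref{remainders},
$\sum_F\|\vec g_F\|_p^p\lesssim\|\vec f\|_p^p$.
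A cube $Q\in\cS_F$ contains every member of $\ch(F)$ that it meets. Hence \eqref{identity} shows that
$$
x_Q(\vec f)=x_Q(\vec g_F)+\sum_{k=1}^j\xi_k(F)\,x_Q(\vec b_k)\quad\text{for all }Q\in\cS_F.
$$
By admissibility and \eqref{local}, the first terms have $\cY(\cS)$ seminorm at most
$$
C\mathfrak C\Bigg(\sum_{F\in\cF}\|\vec g_F\|_p^p\Bigg)^{1/p}\lesssim\mathfrak C\|\vec f\|_p.
$$
For each $k$, Lemma \ref{projections}(i) gives $|\xi_k(\pi_{\cF}Q)|b_k\le h$ on $Q$.
Lemma \ref{carleson} with $t_Q=x_Q(\vec b_k)$ and $K=\mathfrak C^p$ therefore bounds the remaining terms
by $C\mathfrak C\|\vec f\|_p$. The induction is complete.
\end{proof}

\subsection{Failure for $p<2$}

The restriction on $p$ in Theorem \ref{embedding}(ii) cannot be relaxed.

\begin{theorem}\label{failure}
Let $p\in(1,2)$ and $m=2$, and let $\cQ$ be the standard dyadic grid of $\mathbb R^n$.
There exist a bounded positive definite matrix weight $V$, with locally bounded inverse, and matrices $A_Q$ such that
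\begin{equation}\label{testfail}
\sum_{Q\in\cQ(R)}|A_Qx_Q(\vec b_e)|^p\le C\sigma_e(R)\quad\text{for all }R\in\cQ\text{ and }e\in\mathbb C^2,
\end{equation}
but the embedding \eqref{intro2} fails.
\end{theorem}

\begin{proof}
We first work on $Q_0:=[0,1)^n$ with a weight of rank one. Let
$$
v(y):=(1,y_1)^{\mathrm T}\quad\text{and}\quad V:=\frac{vv^*}{|v|}.
$$
Then $V\vec f=\varphi v$, where $\varphi:=\langle\vec f,v\rangle/|v|$.
For $Q\in\cQ(Q_0)$, let $\zeta_Q$ be the first coordinate of its center, and choose $A_Q$ so that
$$
|A_Qx_Q(\vec f)|=\frac{|Q|^{\frac1p-1}}{\ell(Q)}\left|\int_Q\varphi(y)(y_1-\zeta_Q)\,dy\right|.
$$

If $\vec f=\vec b_e$, then $\varphi=|L|^{p'-2}L$, where $L:=\langle e,v\rangle$ is affine.
Fix $R\in\cQ(Q_0)$ and put $H:=\sup_R|L|$. Then $\sigma_e(R)\sim H^{p'}|R|$.
Since $p'>2$, the Lipschitz constant of $\varphi$ on $R$ is at most $CH^{p'-1}/\ell(R)$.
The function $y_1-\zeta_Q$ has mean zero on $Q$, so
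$$
\sum_{Q\in\cQ(R)}|A_Qx_Q(\vec b_e)|^p\lesssim H^{p'}\sum_{Q\in\cQ(R)}|Q|\left[\frac{\ell(Q)}{\ell(R)}\right]^p
\lesssim\sigma_e(R).
$$

Next, let $\epsilon_k$ equal $1$ on the right half and $-1$ on the left half of each dyadic interval of length $2^{-k}$.
For $N\in\mathbb N$, put
$$
\varphi_N(y):=\sum_{k=0}^{N-1}\epsilon_k(y_1)\quad\text{and}\quad\vec f_N:=\one_{Q_0}\varphi_N\frac v{|v|}.
$$
By orthogonality, $\|\vec f_N\|_p\le\|\vec f_N\|_2=N^{1/2}$.
If $\ell(Q)=2^{-j}$, then the average of $\epsilon_k(y_1)(y_1-\zeta_Q)$ over $Q$ is $0$ for $k<j$ and $2^{-k}/4$ for $k\ge j$.
Therefore
$$
\sum_{Q\in\cQ(Q_0),\ \ell(Q)>2^{-N}}|A_Qx_Q(\vec f_N)|^p\ge4^{-p}N\ge4^{-p}N^{1-\frac p2}\|\vec f_N\|_p^p.
$$

Finally, keep only the finitely many $A_Q$ with $\ell(Q)>2^{-N}$, and add to $V$ a multiple $\eta\in(0,1]$ of the identity.
At $\eta=0$, we have $\sigma_e(R)>0$ for every unit vector $e$ and every $R\in\cQ(Q_0)$.
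The finitely many nonzero testing quotients are thus continuous in $(\eta,e)$ up to $\eta=0$.
For sufficiently small $\eta=\eta_N$, both estimates above persist within a factor $2$.
Place the $N$th example on $Q_0+(N,0,\ldots,0)$. Elsewhere, let $V$ be the identity, and let all other $A_Q$ vanish.
For cubes $R$ with $\ell(R)>1$, we obtain \eqref{testfail} by summing over the unit cubes in $R$.
Since $N^{1-p/2}\to\infty$, the embedding fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bctw} K. Bickel, A. Culiuc, S. Treil and B. D. Wick,
Two weight estimates with matrix measures for well localized operators,
Trans. Amer. Math. Soc. 371 (2019).

\bibitem{bhyy} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan,
Matrix-weighted Besov-type and Triebel--Lizorkin-type spaces I: $A_p$-dimensions of matrix weights
and $\varphi$-transform characterizations, Math. Ann. 391 (2025).

\bibitem{cl} X. Cen and P. Lu,
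Sharp matrix-weighted estimates for the Christ--Goldberg maximal operator, arXiv:2611.39524.

\bibitem{cg} M. Christ and M. Goldberg,
Vector $A_2$ weights and a Hardy--Littlewood maximal function, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{cim} D. Cruz-Uribe, J. Isralowitz and K. Moen,
Two weight bump conditions for matrix weights, Integral Equations Operator Theory 90 (2018).

\bibitem{ct} A. Culiuc and S. Treil,
The Carleson embedding theorem with matrix weights, Int. Math. Res. Not. IMRN (2019).

\bibitem{dptv} K. Domelevo, S. Petermichl, S. Treil and A. Volberg,
The matrix $A_2$ conjecture fails, i.e.\ $3/2>1$, arXiv:2402.06961.

\bibitem{fr} M. Frazier and S. Roudenko,
Littlewood--Paley theory for matrix-weighted function spaces, Math. Ann. 380 (2021).

\bibitem{g} M. Goldberg,
Matrix $A_p$ weights via maximal functions, Pacific J. Math. 211 (2003).

\bibitem{hhl} T. S. H\"anninen, T. Hyt\"onen and K. Li,
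Two-weight $L^p$--$L^q$ bounds for positive dyadic operators: unified approach to $p\le q$ and $p>q$,
Potential Anal. 45 (2016).

\bibitem{h} T. Hyt\"onen,
The $A_2$ theorem: remarks and complements, Contemp. Math. 612, Amer. Math. Soc., 2014.

\bibitem{hv} T. Hyt\"onen and E. Vuorinen,
A two-weight inequality between $L^p(\ell^2)$ and $L^p$, arXiv preprint (2016).

\bibitem{ikp} J. Isralowitz, H.-K. Kwon and S. Pott,
Matrix weighted norm inequalities for commutators and paraproducts with matrix symbols,
J. Lond. Math. Soc. (2) 96 (2017).

\bibitem{im} J. Isralowitz and K. Moen,
Matrix weighted Poincar\'e inequalities and applications to degenerate elliptic systems, arXiv:1601.00111.

\bibitem{jqwx} Y. Jiao, X. Quan, L. Wu and G. Xie,
On the matrix $A_p$ conjecture, arXiv:2609.14584.

\bibitem{lsu} M. T. Lacey, E. T. Sawyer and I. Uriarte-Tuero,
Two weight inequalities for discrete positive operators, arXiv:0911.3437.

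\bibitem{lt} J. Lai and S. Treil,
Two weight $L^p$ estimates for paraproducts in non-homogeneous settings, J. Funct. Anal. 275 (2018).

\bibitem{npst} F. Nazarov, S. Petermichl, K. A. \v Skreb and S. Treil,
The matrix-weighted dyadic convex body maximal operator is not bounded, Adv. Math. 410 (2022).

\bibitem{nptv} F. Nazarov, S. Petermichl, S. Treil and A. Volberg,
Convex body domination and weighted estimates with matrix weights, Adv. Math. 318 (2017).

\bibitem{nt} F. Nazarov and S. Treil,
The hunt for a Bellman function: applications to estimates for singular integral operators
and to other classical problems of harmonic analysis, Algebra i Analiz 8 (1996).

\bibitem{ntv} F. Nazarov, S. Treil and A. Volberg,
The Bellman functions and two-weight inequalities for Haar multipliers, J. Amer. Math. Soc. 12 (1999).

\bibitem{ppr} S. Petermichl, S. Pott and M. C. Reguera,
A matrix weighted bilinear Carleson lemma and maximal function, arXiv:1811.05838.

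\bibitem{r} S. Roudenko,
Matrix-weighted Besov spaces, Trans. Amer. Math. Soc. 355 (2003).

\bibitem{s82} E. T. Sawyer,
A characterization of a two-weight norm inequality for maximal operators, Studia Math. 75 (1982).

\bibitem{s88} E. T. Sawyer,
A characterization of two weight norm inequalities for fractional and Poisson integrals,
Trans. Amer. Math. Soc. 308 (1988).

\bibitem{sw} E. T. Sawyer and R. L. Wheeden,
Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces, Amer. J. Math. 114 (1992).

\bibitem{tv} S. Treil and A. Volberg,
Wavelets and the angle between past and future, J. Funct. Anal. 143 (1997).

\bibitem{v} A. Volberg,
Matrix $A_p$ weights via $S$-functions, J. Amer. Math. Soc. 10 (1997).

\bibitem{yyz} D. Yang, W. Yuan and M. Zhang,
Sharp quantitative matrix-weighted bounds for fractional integrals and Sobolev inequalities, arXiv:2609.34403.

\end{thebibliography}

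\end{document}
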